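\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Two plays, three gears, and the limits of index policies:\\
classic and restless bandits are EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the computational complexity of bandit problems that lie just outside the scope of the Gittins index theorem. That theorem gives a polynomial-time solution of the discounted multi-armed bandit problem when one project is played at a time, there is one way of playing it, and passive projects do not change state. We prove that dropping any one of these three assumptions makes the problem \emph{EXPTIME-complete}, for every fixed rational discount factor. In particular, the \emph{classic bandit problem with two plays} has no polynomial-time algorithm, a conclusion that needs no unproved complexity assumption. The same holds for \emph{bandit superprocesses} with two active gears and for \emph{restless bandits} with one play, where it closes the gap left by the PSPACE-hardness theorem of Papadimitriou and Tsitsiklis. All projects in these reductions are indexable and satisfy the \emph{PCL-indexability conditions}. We further show that, when the discount factor is part of the input, the two-play problem has no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{PSPACE}$.
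\end{abstract}

\section{Introduction}
\label{s:intro}

In the \emph{classic multi-armed bandit problem}, a controller plays one of several Markovian projects in each period, while the others stay frozen. The joint state space is exponentially large. Yet Gittins and Jones~\cite{gijo74} (see also~\cite{gi79}) showed that the expected discounted reward is maximized by playing a project of largest \emph{index}, where each index is computed from one project alone. Whittle~\cite{whittle80} obtained a product formula for the optimal value, and Bertsimas and Ni\~no-Mora~\cite{bnm96} derived the theorem from \emph{conservation laws}.

Much of the later literature seeks to extend this result in three directions.

The first allows \emph{multiple plays}, so that $M\geqslant 2$ projects are operated in each period. Playing the $M$ largest indices is then suboptimal in general. Pandelis and Teneketzis~\cite{pt99} gave a sufficient condition for its optimality, and Glazebrook and Wilkinson~\cite{gw00} bounded the suboptimality of index-based policies.

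The second allows the selected project to be operated in several ways, which gives a \emph{bandit superprocess}. An index policy is optimal under a dominance condition of Whittle~\cite{whittle80}, and Brown and Smith~\cite{bs13} gave bounds for the general case.

The third allows passive projects to change state, which gives the \emph{restless bandits} of Whittle~\cite{whit88}. Here an index exists only for \emph{indexable} projects. Ni\~no-Mora~\cite{nm01} gave sufficient conditions for indexability based on \emph{partial conservation laws} (PCLs). In~\cite{nm22} he extended them to \emph{multi-gear bandits}, a model that covers all three directions, and proposed a heuristic index policy for the multi-armed problem. Performance guarantees are known for special classes of projects~\cite{gms10} and in the limit of many projects; see, e.g.,~\cite{ww90,fmn26,hong26}.

These developments leave a basic question. Can some other tractable rule, perhaps a more elaborate index, take the place of the Gittins rule, at least when each project is indexable?

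The closest earlier result is that of Papadimitriou and Tsitsiklis~\cite{papTsik99}. They proved that the restless bandit problem is PSPACE-hard, and that a control problem for closed queueing networks is EXPTIME-complete. The former is the lower bound reported in the review~\cite{nm23}. It does not match the exponential-time upper bound given by dynamic programming, and it concerns neither indexable nor classic projects. Some relatives of the classic problems are known to be NP-hard, such as weighted completion time scheduling on two machines~\cite{bcs74} and Pandora's problem with optional inspection~\cite{fll23}. We know of no earlier proof that multiple plays or superprocesses are even PSPACE-hard. General succinctly described Markov decision processes (MDPs) are EXPTIME-complete~\cite{littman97}, but their state variables act on one another. Classic projects are independent, earn additive rewards, and do nothing while they wait.

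Our main contribution is a \emph{completeness theorem} (Theorem~\ref{the:main}). It shows that the smallest step in each of the three directions gives an EXPTIME-complete problem, even for PCL-indexable projects. Since $\mathrm{P}\neq\mathrm{EXPTIME}$, the question above has an unconditional negative answer.

The key idea is to use the solvability of the one-play problem as a tool in the reduction. We build projects with finite working lives, for which a second play is worth spending on them only until the first of them retires. From then on, Whittle's product formula gives the exact value. Before then, the gain from a second play is an affine function of that formula. By choosing the retirement rewards suitably, we make this gain count the forbidden patterns present in the joint state. An optimal controller must then steer the projects around those patterns, which forces it to carry out a computation.

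Section~\ref{s:prelim} describes the model and states the completeness theorem. Sections~\ref{s:games}--\ref{s:pcl} prepare its proof. Section~\ref{s:games} introduces two auxiliary games, Section~\ref{s:constr} builds the classic projects, Section~\ref{s:bellman} analyzes their Bellman equations, Section~\ref{s:restless} builds the restless projects, and Section~\ref{s:pcl} verifies indexability. Section~\ref{s:proof} then proves the theorem. Section~\ref{s:appl} applies it to index policies and bounds. Section~\ref{s:ext} treats approximation schemes and the average cost criterion, and Section~\ref{s:disc} concludes.

\section{Preliminaries and Statement of the Main Result}
\label{s:prelim}

\subsection{The Multi-Armed Multi-Gear Bandit Problem}

We use the model of~\cite{nm22}, written with rewards; a cost is a negative reward. Project $l=1,\ldots,L$ has a finite state space and \emph{gears} $a=0,\ldots,A_l$. Gear $0$ is \emph{passive} and the others are \emph{active}. In state $i$ and gear $a$, the project earns $r_l(i,a)$, consumes $q_l(i,a)\geqslant0$ units of a resource, and moves to state $j$ with probability $p_l^a(i,j)$, independently of the other projects. Consumption is strictly increasing in the gear.

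In each period the controller observes the joint state $\bs=(s_l)$ and selects a joint action $\ba=(a_l)$ with $\sum_l q_l(s_l,a_l)\leqslant\bar q$. It earns $r(\bs,\ba)\triangleq\sum_l r_l(s_l,a_l)$. For a discount factor $0<\beta<1$, let
\[
V^\pi(\bs)\triangleq\Ex_{\bs}^\pi\bigg[\sum_{t=0}^\infty\beta^t r(\bs(t),\ba(t))\bigg],
\qquad V^*(\bs)\triangleq\sup_\pi V^\pi(\bs),
\]
where $\pi$ ranges over history-dependent randomized policies.

A project is \emph{classic} if gear $0$ earns nothing, consumes nothing, and leaves the state unchanged. The problem has \emph{$M$ plays} if every project has two gears, $q_l(i,a)=a$, and $\bar q=M$.

An instance lists the data of each project as explicit tables of rational numbers in binary. We consider two computational tasks.

\begin{definition}[Value and action problems]
The \emph{value problem} is to decide, given an instance, a joint state $\bs^0$ and a rational threshold, whether $V^*(\bs^0)$ is at least the threshold. The \emph{action problem} is to find an optimal joint action, given an instance and a joint state.
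\end{definition}

\subsection{PCL-Indexability}

We recall the conditions of~\cite{nm22} for a single project. For a stationary deterministic policy $S$, let $F_i(S)$ and $G_i(S)$ be the expected discounted reward and resource usage from state $i$. Let $\langle a,S\rangle$ be the policy that uses gear $a$ once and then follows $S$. For $a\geqslant1$, define the \emph{marginal metrics}
\[
f_i^{a-1,a}(S)\triangleq F_i(\langle a,S\rangle)-F_i(\langle a-1,S\rangle),\qquad
g_i^{a-1,a}(S)\triangleq G_i(\langle a,S\rangle)-G_i(\langle a-1,S\rangle),
\]
and their ratio $m_i^{a-1,a}(S)\triangleq f_i^{a-1,a}(S)/g_i^{a-1,a}(S)$.

A \emph{downshift} lowers the gear of a policy by one in one state, and an \emph{upshift} is the reverse change. Let $\cF$ be a family of policies containing the always-highest and the always-passive policy. Every member but the latter must admit a downshift within $\cF$, and every member but the former must admit an upshift within $\cF$.

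The \emph{downshift adaptive-greedy algorithm} starts from the always-highest policy $S^1$. At step $k$, its candidates are the pairs $(j,a)$ such that $S^k$ uses gear $a\geqslant1$ in state $j$ and downshifting there stays in $\cF$. It picks a candidate $(j_k,a_k)$ minimizing $m_j^{a-1,a}(S^k)$, records the minimum $m_k^*$, and performs the downshift to obtain $S^{k+1}$.

\begin{definition}[PCL-indexability]
A project is \emph{PCL-indexable} if, for some such family $\cF$:
\begin{itemize}
\item[] (PCLI1) $g_i^{a-1,a}(S)>0$ for all states $i$, gears $a\geqslant1$ and policies $S\in\cF$;
\item[] (PCLI2) $m_1^*\leqslant m_2^*\leqslant\cdots$.
\end{itemize}
\end{definition}

Such a project is indexable, and the algorithm computes its index~\cite[Theorem~1]{nm22}. We will use the following identity, which holds under (PCLI1) for all $j$ and $a\geqslant1$ and any two consecutive steps $k$, $k+1$~\cite[Lemma~8]{nm22}:
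\begin{equation}
\label{eq:rec}
g_j^{a-1,a}(S^{k+1})\big(m_j^{a-1,a}(S^{k+1})-m_k^*\big)
=g_j^{a-1,a}(S^{k})\big(m_j^{a-1,a}(S^{k})-m_k^*\big).
\end{equation}

\subsection{Main Result: A Completeness Theorem}

\begin{theorem}
\label{the:main}
Fix any rational $\beta\in(0,1)$. The value problem is EXPTIME-complete, and the action problem is EXPTIME-hard under polynomial-time Turing reductions. Both remain hard for instances in which every project is PCL-indexable, within each of the following classes:
\begin{itemize}
\item[(a)] classic projects with $M$ plays, for any fixed $M\geqslant2$;
\item[(b)] classic three-gear projects with consumptions $0,2,3$ and $\bar q=3$, so that at most one project is active at a time;
\item[(c)] restless projects with one play and costs in $\{0,1\}$, with threshold zero.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] By the time hierarchy theorem~\cite{hs65}, there is an $\varepsilon>0$ such that every deterministic algorithm for these problems takes time at least $2^{N^\varepsilon}$ on infinitely many inputs, where $N$ is the input length.
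\item[(ii)] Each part is sharp. Taking $M=1$ in (a), removing one active gear in (b), or requiring classic projects in (c) gives the problem solved by the Gittins index.
\item[(iii)] The proofs apply unchanged if exactly $M$ projects (exactly one in (b) and (c)) must be active in each period.
\end{itemize}
\end{remark}

We prove Theorem~\ref{the:main} in Section~\ref{s:proof}, drawing on Sections~\ref{s:games}--\ref{s:pcl}.

\section{Two Games against Chance}
\label{s:games}

Our first game is a variant of the formula games of Stockmeyer and Chandra~\cite{sc79}, with the opponent replaced by chance as in~\cite{littman97}.

\begin{definition}[Row game]
A \emph{row game} consists of an initial row $x^0\in\{0,1,2\}^d$, with $d\geqslant2$, and a list of \emph{conflicts}. A conflict names two different positions among the $2d$ entries of an ordered pair of rows, and a value for each. In round $t=1,2,\ldots$, a fair coin sets the first entry of row $x^t$ to $0$ or $1$. The player then chooses the other entries. The player \emph{loses} if some pair $(x^{t-1},x^t)$ has both of the values named in a conflict.
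\end{definition}

We rely on two known results. Every language in EXPTIME is decided by an alternating polynomial-space machine~\cite{cks81}. Every language in PSPACE has a polynomial-time public-coin interactive proof that accepts members with probability one and nonmembers with probability at most $1/2$~\cite{shamir92}.

\begin{lemma}
\label{lma:row}
Fix a language $\cL$. In each of the following cases, a word $\omega$ can be mapped in polynomial time to a row game with the stated property.
\begin{itemize}
\item[(a)] For $\cL\in\mathrm{EXPTIME}$: if $\omega\in\cL$, some strategy never loses; otherwise, every strategy loses almost surely.
\item[(b)] For $\cL\in\mathrm{EXPTIME}$: some strategy never loses, and under any strategy that loses with probability zero, whether $\omega\in\cL$ can be read from $x^1$.
\item[(c)] For $\cL\in\mathrm{PSPACE}$: if $\omega\in\cL$, some strategy never loses; otherwise, every strategy loses within $T$ rounds with probability at least $1/2$, where $T$ is a polynomial in $|\omega|$.
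\end{itemize}
\end{lemma}

\begin{proof}
Consider a polynomial-space machine that halts on all computation paths. Suppose that each nonhalting configuration has two successors, possibly equal, and is labeled \emph{existential} or \emph{random}. Encode its configurations on input $\omega$ as bit strings of a common polynomial length. Given a coin value, call $y'$ \emph{allowed after} $y$ in the following cases: $y$ is existential and $y'$ is either successor; $y$ is random and $y'$ is the successor named by the coin; or $y$ is accepting and $y'$ is the initial configuration. Nothing is allowed after a rejecting configuration.

This relation is computed by a circuit that can be built in polynomial time. With one auxiliary variable per gate, it becomes a conjunction of three-literal clauses, satisfiable in the auxiliary variables iff $y'$ is allowed after $y$.

Let a row consist of the coin, a configuration, the auxiliary variables, and one \emph{selector} per clause, whose value names one of its three literals. Declare a conflict whenever a selector in the new row names a false literal. Also forbid the value $2$ in each Boolean entry of the new row, using three conflicts that pair it with every value of some other entry. Let $x^0$ hold the initial configuration. Then a round can be survived with a given new configuration iff that configuration is allowed.

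(a) Use an alternating machine for $\cL$, equipped with a step counter so that it always halts, and treat its universal configurations as random. If $\omega\in\cL$, the player follows an accepting existential strategy. Otherwise, the universal side has a strategy forcing rejection. In each run of the machine, the coins agree with that strategy with conditional probability at least $2^{-T'}$, where $T'$ bounds the length of a run. Hence the player loses almost surely.

(b) Let the first step guess whether $\omega\in\cL$ and record the guess. The machine then runs an alternating machine for $\cL$ or for its complement, accordingly. After the right guess the player can always reach acceptance. After the wrong guess the player loses with positive probability.

(c) Use the verifier of the interactive proof, with the prover's bits chosen existentially.
\end{proof}

A classic project with one active gear offers no choice other than when to advance it. Our second game has the same restriction.

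\begin{definition}[Chain game]
A \emph{chain game} consists of finitely many independent finite Markov chains, an initial joint state $\bs^0$, and a list of \emph{patterns}. A pattern names three different chains and a set of states for each. A joint state \emph{matches} it if all three chains are in their sets. At each step, a controller advances each chain of a nonempty subset by one transition. We write $v(\bs)$ for the number of patterns matched by $\bs$, and $\tau$ for the first time at which a pattern is matched.
\end{definition}

A condition on two chains is also a pattern, since the third set can be the whole state space of another chain. The next result shows that chain games simulate row games.

\begin{lemma}
\label{lma:chain}
From a row game one can construct in polynomial time a chain game with the following properties.
\begin{itemize}
\item[(a)] If some strategy never loses, then some controller advances exactly one chain per step and has $\tau=\infty$.
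\item[(b)] Every controller induces a strategy such that, for each $T$, on the event $\tau>3(4d+1)T$ the player survives $T$ rounds and $x^1,\ldots,x^T$ can be read from the states visited up to time $3(4d+1)T$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a \emph{clock} and two \emph{banks} of $d$ \emph{registers}. The banks hold the even and the odd rows, respectively. Each register is the deterministic cycle
\[
0\to0^+\to1\to1^+\to2\to2^+\to0.
\]
We call $0,1,2$ its \emph{values} and the other three states its \emph{gaps}. Initially the even bank holds $x^0$ and the odd bank holds zeros.

Apart from a start state, a state of the clock consists of a current bank, a coin value, and one of $4d+1$ instructions, which are traversed in order. For each register of the current bank there are four instructions, which \emph{open} its gaps $0^+$, $1^+$, $2^+$ and $0^+$, respectively. The last instruction is a \emph{check}. From a check, the clock moves to the first instruction of the other bank with a fresh fair coin. From the start state it moves likewise to the odd bank.

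The patterns are:
\begin{itemize}
\item[(i)] a register is in a gap that the present clock state does not open;
\item[(ii)] the clock is at a check, and the first register of the current bank differs from the coin;
\item[(iii)] the clock is at a check, and two registers have the values named in a conflict, with the current bank read as the new row.
\end{itemize}

(a) While the gap following a register's value is open, the controller can advance that register twice, which adds one modulo $3$. The four openings thus allow any value to be reached from any other. So the controller can write the rows prescribed by the strategy, advancing the clock only when no register is in a gap.

(b) Suppose that no pattern has been matched. While the clock stays in one state, at most one register can move, and it can move at most twice, by (i). Hence the clock advances at least once in every three steps, and reaches its $T$th check by time $3(4d+1)T$.

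On arrival at the $t$th check all registers hold values. Define $x^t$ to be the content of the current bank. None of the gaps of this bank is opened until the clock has left check $t+1$, so the bank does not move until then. Likewise the even bank still holds $x^0$ at the first check. Thus the banks hold $x^{t-1}$ and $x^t$ at check $t$. By (ii) and (iii), $x^t$ starts with the $t$th coin and this pair has no conflict.

Finally, $x^t$ depends only on the first $t$ coins and the controller's own randomization. It therefore defines a strategy, which we continue arbitrarily once a pattern is matched.
\end{proof}

\section{Construction of the Classic Projects}
\label{s:constr}

We now turn the chain game of Lemma~\ref{lma:chain} into a \emph{two-play model} and a \emph{three-gear model}. For the two-play model only, first add a \emph{dummy chain} that has one state and appears in no pattern. In either model, let $n\geqslant3$ be the number of chains and $Q_1,\ldots,Q_n$ their transition matrices.

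\subsection{Counting Patterns by Products}

Let $K$ be four times the number of patterns. To each pattern assign four of the indices $k=1,\ldots,K$, one for each sign vector $\sigma\in\{-1,1\}^3$ with $\sigma_1\sigma_2\sigma_3=1$. Suppose that the pattern names chains $l_1,l_2,l_3$ and sets with indicator functions $e_1,e_2,e_3$. For the index $k$ assigned to $\sigma$, put $\varphi_{l_h}^k\triangleq\sigma_he_h$ for $h=1,2,3$, and $\varphi_l^k\triangleq0$ for every other chain $l$.

\begin{lemma}
\label{lma:prod}
For any real $\theta$ and any joint state $\bs$ of the chains,
\[
\sum_{k=1}^K\prod_{l=1}^n\big(1+\theta\varphi_l^k(s_l)\big)=K+4\theta^3v(\bs).
\]
\end{lemma}

\begin{proof}
Over the four sign vectors, each $\sigma_h$ sums to zero, and so does each product of two different signs. Hence one pattern contributes $4+4\theta^3e_1e_2e_3$.
\end{proof}

\subsection{The Projects}

Fix a rational $p\in(0,1)$ and put
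\[
\rho\triangleq\beta(1-p),\qquad b\triangleq\frac{\beta p}{1-\rho},\qquad
\eta\triangleq\frac1{2nK},\qquad \theta\triangleq\frac{p\eta}4,\qquad \kappa\triangleq\frac{1-b}{2K}.
\]
Note that $b=\Ex[\beta^T]<\beta$ for a geometric lifetime $T\geqslant1$ with parameter $p$. For $k=1,\ldots,K$, let
\[
\gamma_k\triangleq1-(K+1-k)\eta,\qquad w_k\triangleq\kappa\gamma_k^{-n},\qquad z_k\triangleq w_1+\cdots+w_k,
\]
and let $z_0\triangleq0$. Since $1-1/(2n)\leqslant\gamma_k\leqslant1-\eta$, we have $1+\eta\leqslant\gamma_k^{-n}\leqslant2$. Therefore
\begin{equation}
\label{eq:z}
\kappa K(1+\eta)\leqslant z_K\leqslant1-b.
\end{equation}
It is convenient to add $\gamma_{K+1}\triangleq1$, $\varphi_l^{K+1}\triangleq0$ and $w_{K+1}\triangleq1-z_K$.

Project $l=1,\ldots,n$ is classic. Its \emph{live} states are the states of chain $l$. It also has absorbing \emph{retired} states, called \emph{levels} $0,\ldots,K$. In gear $1$, level $k$ earns $z_k$ and every live state earns $1$. From live state $i$, gear $1$ moves according to $Q_l$ with probability $1-p$, and retires the project with probability $p$. Given retirement, the level is less than $k$ with probability $C_l^k(i;\rho)$, where
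\begin{equation}
\label{eq:C}
C_l^k(i;\rho)\triangleq\gamma_k\bigg(1+\theta\,\frac{\varphi_l^k(i)-\rho\,(Q_l\varphi_l^k)(i)}{1-\rho}\bigg),
\qquad k=1,\ldots,K+1.
\end{equation}

This defines a probability distribution whenever $0\leqslant\rho\leqslant1-p$. Indeed, $C_l^{K+1}=1$ and $|C_l^k-\gamma_k|\leqslant2\theta/p=\eta/2$, while $\gamma_1\geqslant1/2$ and consecutive $\gamma_k$ differ by $\eta$.

\medskip\noindent\textbf{The two-play model.} Put $\chi\triangleq1/\beta$. Add one classic \emph{standard project}, which has a single state and earns $\nu\triangleq1-\chi b^n$ when played. There are two plays. Since $b<\beta$, (\ref{eq:z}) gives
\begin{equation}
\label{eq:nu}
\nu>1-b\geqslant z_K.
\end{equation}

\medskip\noindent\textbf{The three-gear model.} Put $\chi\triangleq1-p$ and $\nu\triangleq0$. There is no standard project. The consumptions are $0,2,3$, and $\bar q=3$. Let
\[
p'\triangleq1-(1-p)^2,\qquad \alpha\triangleq\frac{\beta}{1+\chi(1-\beta)},\qquad \rho'\triangleq\alpha(1-p').
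\]
In a retired state, gear $2$ has the same reward and transition as gear $1$. In live state $i$, it earns $1+\chi b^n$ and moves according to $Q_l$ with probability $1-p'$. With probability $p'$ it retires the project, at a level drawn from (\ref{eq:C}) with $\rho'$ in place of $\rho$.

From $1/b=1+(1-\beta)/(\beta p)$ and $p'=p(2-p)$ we get $1-p'+p'/b=1/\alpha$, that is,
\begin{equation}
\label{eq:alpha}
b=\frac{\alpha p'}{1-\rho'}.
\end{equation}

\section{Analysis of the Bellman Equations}
\label{s:bellman}

This section treats both models together. The words live and retired refer only to projects $1,\ldots,n$. We identify the \emph{all-live} joint states with the states of the chain game, and write $P^{\ba}$ for the transition operator of a joint action $\ba$.

We distinguish three kinds of joint actions.
\begin{itemize}
\item A \emph{fast} action plays two live projects in the two-play model, or one live project in gear $2$ in the three-gear model.
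\item A \emph{slow} action operates exactly one live project, in gear $1$.
\item An \emph{idle} action operates no live project.
\end{itemize}
In both models, a fast action earns $1+\nu+\chi b^n$ and retires no project with probability $(1-p)^2$.

\subsection{The Product Formula}

For $k=1,\ldots,K+1$, define
\[
u_l^k(i)\triangleq
\begin{cases}
b\gamma_k\big(1+\theta\varphi_l^k(i)\big)&\text{if $i$ is live},\\
\mathbf{1}_{\{k'<k\}}&\text{if $i$ is level $k'$},
\end{cases}
\qquad\quad
U(\bs)\triangleq\sum_{k=1}^{K+1}w_k\prod_{l=1}^nu_l^k(s_l).
\]
The function $(1-U)/(1-\beta)$ is Whittle's formula~\cite{whittle80} for the one-play value of the $n$ projects in gear $1$. The next result derives directly the properties that we need. Let $z^*(\bs)$ be the largest reward of a project that is retired in $\bs$, or zero if there is none.

\begin{lemma}
\label{lma:U}
\begin{itemize}
\item[(a)] The quantity $\beta(P^{\ba}U)(\bs)$ equals $(1+\chi(1-\beta))U(\bs)$ if $\ba$ is fast, $U(\bs)$ if $\ba$ is slow, and $\beta U(\bs)$ if $\ba$ is idle.
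\item[(b)] $U(\bs)\leqslant1-z^*(\bs)$, with equality if all $n$ projects are retired.
\item[(c)] If some project is retired, then $U(\bs)\geqslant b^n$.
\item[(d)] If $\bs$ is all-live, then $U(\bs)=b^n\big(1-z_K+\kappa K+4\kappa\theta^3v(\bs)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\beta p=b(1-\rho)$, definition (\ref{eq:C}) gives, for each live state $i$,
\begin{equation}
\label{eq:eigen}
\beta p\,C_l^k(i;\rho)+\rho\,(Q_lu_l^k)(i)=u_l^k(i).
\end{equation}
Thus a gear-$1$ step from a live state multiplies $u_l^k$ by $1/\beta$ in expectation, for every $k$. By (\ref{eq:alpha}), the same calculation with $(\alpha,p',\rho')$ shows that a gear-$2$ step multiplies it by $1/\alpha$. Retired projects do not move.

By independence, a slow action multiplies $U$ by $1/\beta$ in expectation, and a fast action multiplies it by $1/\beta^2$ or by $1/\alpha$. In the respective models, $1/\beta$ and $\beta/\alpha$ equal $1+\chi(1-\beta)$.

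(b) Run project $l$ in gear $1$ from $s_l$. Let $T_l$ be the number of steps until it retires, and $k_l$ its final level. Equation (\ref{eq:eigen}) has a unique solution, because $\rho<1$, so $u_l^k(s_l)=\Ex[\beta^{T_l}\mathbf{1}_{\{k_l<k\}}]$. Since $\sum_{k>k'}w_k=1-z_{k'}$, independence gives
\[
U(\bs)=\Ex\big[\beta^{T_1+\cdots+T_n}\big(1-\max\nolimits_l z_{k_l}\big)\big].
\]
The claim follows.

(c) The term $k=K+1$ of $U$ is at least $(1-z_K)b^{n-1}$, which is at least $b^n$ by (\ref{eq:z}). The other terms are nonnegative.

(d) This follows from $w_k\gamma_k^n=\kappa$ for $k\leqslant K$ and Lemma~\ref{lma:prod}.
\end{proof}

\subsection{An Upper Bound and Its Slack}

Define
\[
\zeta\triangleq\beta(1-p)^2,\qquad c\triangleq4\chi\kappa\theta^3b^n,\qquad
\delta\triangleq(1-\beta)c,\qquad Y\triangleq\frac{\chi b^n(z_K-\kappa K)}{1-\zeta}.
\]
Since $K\eta\geqslant4\theta^3$, (\ref{eq:z}) gives $Y\geqslant c>0$. Our candidate for the optimal value function is
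\begin{equation}
\label{eq:Vbar}
\overline V(\bs)\triangleq\frac{1+\nu-U(\bs)}{1-\beta}+Y\,\mathbf{1}_{\{\bs\text{ is all-live}\}}.
\end{equation}
Its \emph{slack} in the Bellman equations is $R(\bs,\ba)\triangleq\overline V(\bs)-r(\bs,\ba)-\beta(P^{\ba}\overline V)(\bs)$. Telescoping gives, for any policy $\pi$,
\begin{equation}
\label{eq:dec}
\overline V(\bs)-V^\pi(\bs)=\Ex_{\bs}^\pi\bigg[\sum_{t=0}^\infty\beta^tR(\bs(t),\ba(t))\bigg].
\end{equation}

The following result shows that the slack counts patterns until the first retirement, and can be kept at zero afterwards.

\begin{lemma}
\label{lma:slack}
\begin{itemize}
\item[(a)] If some project is retired, then $R(\bs,\ba)\geqslant0$ for all feasible $\ba$, with equality for at least one.
\item[(b)] If $\bs$ is all-live and $\ba$ is fast, then $R(\bs,\ba)=c\,v(\bs)$.
\item[(c)] If $\bs$ is all-live and $\ba$ is not fast, then $R(\bs,\ba)\geqslant\delta$.
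\end{itemize}
\end{lemma}

\begin{proof}
Let $R_0$ be the slack of the first term of (\ref{eq:Vbar}), so that
\[
R_0(\bs,\ba)=1+\nu-r(\bs,\ba)-\frac{U(\bs)-\beta(P^{\ba}U)(\bs)}{1-\beta}.
\]
By Lemma~\ref{lma:U}(a),
\[
R_0(\bs,\ba)=
\begin{cases}
\chi\,(U(\bs)-b^n)&\text{if $\ba$ is fast},\\
1+\nu-r(\bs,\ba)&\text{if $\ba$ is slow},\\
1+\nu-r(\bs,\ba)-U(\bs)&\text{if $\ba$ is idle}.
\end{cases}
\]
A slow action earns at most $1+\nu$, and an idle action earns at most $\nu+z^*(\bs)$. In the two-play model these bounds use (\ref{eq:nu}). Together with Lemma~\ref{lma:U}(b), they give $R_0\geqslant0$ for all slow and idle actions.

(a) Retirement is permanent, so $R=R_0$. For fast actions, $R_0\geqslant0$ by Lemma~\ref{lma:U}(c). To obtain zero slack, operate a live project in gear $1$ if there is one, and a best retired project otherwise. In the two-play model, give the other play to the standard project.

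(b) Here $R=R_0+(1-\zeta)Y$. By Lemma~\ref{lma:U}(d), $R_0=-(1-\zeta)Y+c\,v(\bs)$.

(c) Here $R\geqslant R_0+(1-\beta)Y\geqslant\delta$.
\end{proof}

We can now relate the bandit problem to the chain game. A stationary deterministic policy $\pi$ \emph{induces} a controller as follows. If its action in an all-live state is fast, advance the chains of the projects that it operates, omitting the dummy chain. This set is nonempty. If its action is not fast, advance the clock.

\begin{proposition}
\label{pro:sim}
In either model:
\begin{itemize}
\item[(a)] If some controller advances exactly one chain per step and has $\tau=\infty$, then $V^*(\bs^0)=\overline V(\bs^0)$.
\item[(b)] For any stationary deterministic policy $\pi$,
\[
\overline V(\bs^0)-V^\pi(\bs^0)\geqslant\delta\,\Ex[\zeta^\tau],
\]
where the expectation is under the induced controller and $\zeta^\infty=0$.
\end{itemize}
\end{proposition}

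\begin{proof}
By (\ref{eq:dec}) and Lemma~\ref{lma:slack}, $V^*\leqslant\overline V$.

(a) Until the first retirement, follow the controller using fast actions. In the two-play model, give the second play to the project built from the dummy chain. Afterwards, use the actions of Lemma~\ref{lma:slack}(a). The slack is then zero in every period.

(b) In the chain game, let $\tau'\leqslant\tau$ be the first time at which a pattern is matched or the action of $\pi$ is not fast. Consider a path of length $t$ on which $\tau'=t$. Its probability in the bandit problem is $(1-p)^{2t}$ times its probability in the chain game, and the slack at its endpoint is at least $\delta$. Summing over these paths in (\ref{eq:dec}) gives a loss of at least $\delta\,\Ex[\zeta^{\tau'}]\geqslant\delta\,\Ex[\zeta^\tau]$.
\end{proof}

\section{Construction of the Restless Projects}
\label{s:restless}

Restless projects can keep track of time while passive, so they can simulate a row game directly. The idea of storing a computation in synchronized projects that compete for one play comes from~\cite{papTsik99}. We add coins, together with some extra demands for service that will ensure indexability.

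There are $2d$ projects, again viewed as two banks of registers. The state of a project is a value in $\{0,1,2\}$ together with the current position in a common periodic timetable. The position advances in every period under either gear.

The timetable consists of two rounds, in which the odd and then the even bank is current. We start at the beginning of the first, with $x^0$ in the even bank and zeros in the odd bank. Each round has two parts.

\medskip\noindent\textbf{Writing.} Each register of the current bank, in order, has two consecutive \emph{writing periods}. On entering the first, its value is reset to $0$, so it has a single state at that position. For the first register of the bank, the value then becomes a fair coin, whatever the gear. For any other register, being active in the first writing period sets the value to $1$, and being active in the second sets it to $2$. Values change at no other time.

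\medskip\noindent\textbf{Testing.} Each conflict has three consecutive periods, with the current bank read as the new row. In the middle period, each of the two registers of the conflict makes a \emph{demand} if it holds the value named for it. In the first period, the first of these registers makes a demand if it does not hold that value. In the third period, the other register does the same.

\medskip
A project incurs cost $1$ if it is passive while making a demand. There are no other costs.

\begin{lemma}
\label{lma:restless}
In this model with one play:
\begin{itemize}
\item[(a)] If some strategy for the row game never loses, then some policy incurs no cost.
\item[(b)] Every policy induces a strategy, whose rows are the contents of the current bank after writing. Whenever this strategy loses, a demand is missed.
\end{itemize}
\end{lemma}

\begin{proof}
The coin is written first, and the controller can then give the other registers any values. Two demands occur in the same period iff that period is the middle one of a conflict whose two values are both present. One play can meet one demand but not two.
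\end{proof}

\section{Verification of the PCL-Indexability Conditions}
\label{s:pcl}

We start with two consequences of (\ref{eq:rec}).

\begin{lemma}
\label{lma:mono}
Under \textup{(PCLI1)}, for any two consecutive steps $k$, $k+1$ of the algorithm:
\begin{itemize}
\item[(a)] if $(j_{k+1},a_{k+1})$ was a candidate at step $k$, then $m_{k+1}^*\geqslant m_k^*$;
\item[(b)] $m_k^*=m_{j_k}^{a_k-1,a_k}(S^{k+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of (\ref{eq:rec}) is nonnegative for each candidate at step $k$, and is zero for $(j_k,a_k)$.
\end{proof}

Part (a) of the next result is well known~\cite{bnm96,nm01}. We include its short proof because part (b) builds on it.

\begin{proposition}
\label{pro:pcl}
The following projects are PCL-indexable:
\begin{itemize}
\item[(a)] all classic two-gear projects with consumptions $0,1$;
\item[(b)] the projects of the three-gear model, if $1-p\leqslant(1-\beta)/7$;
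\item[(c)] the projects of Section~\ref{s:restless}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\cF$ contain all stationary deterministic policies. For a classic project,
\begin{equation}
\label{eq:g01}
g_i^{0,1}(S)=G_i(\langle1,S\rangle)-\beta G_i(S).
\end{equation}
If $S$ is passive in $i$, then $G_i(S)=0$ and (\ref{eq:g01}) is positive. If $S$ uses gear $1$ in $i$, then (\ref{eq:g01}) equals $(1-\beta)G_i(S)>0$. This proves (PCLI1), and Lemma~\ref{lma:mono}(a) gives (PCLI2).

\medskip
(b) Let $\cF$ consist of the policies that use only gears $1$ and $2$, and those that use only gears $0$ and $1$.

We first show that the two active gears have similar transitions. Rewrite (\ref{eq:C}) as
\[
C_l^k(i;\rho)=\gamma_k\Big(1+\theta\varphi_l^k(i)+\theta\,\frac{\rho}{1-\rho}\big(\varphi_l^k-Q_l\varphi_l^k\big)(i)\Big).
\]
Since $\rho,\rho'\in[0,1-p]$, we get $|C_l^k(i;\rho)-C_l^k(i;\rho')|\leqslant2\theta(1-p)/p=\eta(1-p)/2$. The two laws of the retirement level are thus within $K\eta(1-p)/2\leqslant1-p$ in total variation. Both gears retire a live project with probability at least $p$, so their transition laws are within $2(1-p)$. As $0\leqslant G_j(S)\leqslant3/(1-\beta)$ for all $j$,
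\[
\big|g_i^{1,2}(S)-1\big|\leqslant\frac{6(1-p)}{1-\beta}<1.
\]
Hence $0<g_i^{1,2}(S)<2$.

If $S$ uses gear $0$ or $1$ in $i$, then $g_i^{0,1}(S)>0$ as in part (a). If $S\in\cF$ uses gear $2$ in $i$, it is active everywhere, so $(1-\beta)G_i(S)\geqslant2$. Then (\ref{eq:g01}) gives $g_i^{0,1}(S)=(1-\beta)G_i(S)-g_i^{1,2}(S)>0$. This proves (PCLI1).

Let the project have $N$ states. The first $N$ steps of the algorithm lead to the policy $S^\circ$ that always uses gear $1$. The last $N$ steps lead from there to the always-passive policy. By Lemma~\ref{lma:mono}(a), the $m_k^*$ are nondecreasing within each half. By Lemma~\ref{lma:mono}(b), it remains to show that $f_i^{1,2}(S^\circ)\leqslant0\leqslant f_j^{0,1}(S^\circ)$ for all $i$ and $j$.

Rewards are nonnegative, so $f_j^{0,1}(S^\circ)=(1-\beta)F_j(S^\circ)\geqslant0$. In retired states, $f_i^{1,2}(S^\circ)=0$. For live states, put $u\triangleq\sum_{k=1}^{K+1}w_ku_l^k$. As in Lemma~\ref{lma:U}(b), $u(i)=\Ex[\beta^{T_l}(1-z_{k_l})]$, so $F_i(S^\circ)=(1-u(i))/(1-\beta)$. Gear $2$ multiplies $u$ by $1/\alpha$ in expectation, which gives
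\[
f_i^{1,2}(S^\circ)=\chi\,(b^n-u(i)).
\]
This is nonpositive, because $u(i)\geqslant(1-z_K)b\geqslant b^2$.

\medskip
(c) List the positions of the timetable starting from the project's first writing period, and cut the list into \emph{blocks}. For each test of a conflict that involves the project, the two consecutive periods in which it may make a demand form a block. Every other period is a block by itself. Whatever its value, the project makes exactly one demand in each two-period block.

Let $\cF$ be the following sequence of policies, starting from the always-active policy. In the first stage, make the states without a demand passive, one at a time, taking the blocks in forward order. In the second stage, make the demand states passive, one at a time, taking the blocks in backward order.

Thus each $S\in\cF$ has a block $B$ such that, before $B$, the policy is active exactly on demand. In the first stage, it meets all demands in $B$ and is always active after $B$. In the second stage, it is active in $B$ only on demand and is always passive after $B$.

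If the gear does not affect the transition from $i$, then $g_i^{0,1}(S)=1$. Otherwise, $i$ is a writing state of a deterministic register, and
\[
g_i^{0,1}(S)=1+\beta\big(G_j(S)-G_{j'}(S)\big)
\]
for two states $j,j'$ at the same position. Follow $S$ from both states, and let $D(t)$ be the difference between the numbers of activations up to time $t$. The two paths merge at the next reset.

We claim that $|D(t)|\leqslant1$ for all $t$. Before $B$, the difference is at most one in absolute value and returns to zero at the end of each block. If $B$ has one period, it adds at most one activation to each path. If $B$ has two periods, it adds one or two to each path in the first stage, and zero or one in the second. After $B$ the difference is constant. This proves the claim. Therefore
\[
|G_j(S)-G_{j'}(S)|=(1-\beta)\bigg|\sum_{t\geqslant0}\beta^tD(t)\bigg|\leqslant1,
\]
and so $g_i^{0,1}(S)\geqslant1-\beta>0$.

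The algorithm follows the sequence $\cF$. In the first stage no demand is missed, so it records $m_k^*=0$. In the second stage it downshifts demand states, where the gear does not affect the transition, so it records $m_k^*=1$. Hence (PCLI2) holds.
\end{proof}

\section{Proof of the Completeness Theorem}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The joint MDP has exponentially many states and actions, and each of its data has polynomial length. Its standard linear optimization formulation~\cite[Sec.~6.9]{put94} can thus be solved in exponential time. It remains to prove hardness. Fix $\cL\in\mathrm{EXPTIME}$ and a word $\omega$.

Start with class (a) for $M=2$, and class (b). Take $p=1-(1-\beta)/7$. Apply Lemma~\ref{lma:row}(a), then Lemma~\ref{lma:chain}, and then the construction of Section~\ref{s:constr}. All data and the threshold $\overline V(\bs^0)$ are rational numbers computable in polynomial time. The projects are PCL-indexable by Proposition~\ref{pro:pcl}.

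If $\omega\in\cL$, then $V^*(\bs^0)=\overline V(\bs^0)$ by Lemma~\ref{lma:chain}(a) and Proposition~\ref{pro:sim}(a). If $\omega\notin\cL$, then every controller has $\tau<\infty$ almost surely, by Lemma~\ref{lma:chain}(b). Applying Proposition~\ref{pro:sim}(b) to an optimal stationary deterministic policy gives $V^*(\bs^0)<\overline V(\bs^0)$. Hence the value problem is EXPTIME-hard.

For the action problem, use Lemma~\ref{lma:row}(b) instead. Then $V^*(\bs^0)=\overline V(\bs^0)$. An oracle for the action problem defines an optimal stationary deterministic policy. By Proposition~\ref{pro:sim}(b), its induced controller has $\tau=\infty$ almost surely, so the corresponding strategy loses with probability zero. Simulate this controller for $3(4d+1)$ steps with all coins set to $0$, using one oracle call per step. This produces $x^1$, which tells whether $\omega\in\cL$.

Consider now class (a) with $M>2$. Add $M-2$ classic one-state projects with reward $H\triangleq2M/(1-\beta)$. The original projects have rewards in $[0,1]$, so together they earn at most $M/(1-\beta)$. Hence a policy that omits a new project in the first period earns at most
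\[
\frac{(M-2)H}{1-\beta}-H+\frac{M}{1-\beta}<\frac{(M-2)H}{1-\beta}.
\]
This is less than the reward from always playing all the new projects. So every optimal action plays all of them, and what remains is the two-play model.

Finally, consider class (c), and use the construction of Section~\ref{s:restless}. Its projects are PCL-indexable by Proposition~\ref{pro:pcl}(c). By Lemmas~\ref{lma:row}(a) and~\ref{lma:restless}, the optimal cost is zero iff $\omega\in\cL$. With Lemma~\ref{lma:row}(b), the optimal cost is always zero, and simulating any zero-cost policy for one round tells whether $\omega\in\cL$.
\end{proof}

\section{Application to Index Policies and Bounds}
\label{s:appl}

Call a policy rule \emph{tractable} if a deterministic polynomial-time algorithm computes its action from the instance and the current joint state. This covers every index policy whose indices and tie-breaking are computable in polynomial time, including the downshift index policy of~\cite{nm22} with such indices. It also covers rules in which the priority of a project depends on the data and states of all the others.

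\begin{corollary}
\label{cor:index}
Fix a rational $\beta\in(0,1)$, and restrict attention to PCL-indexable projects.
\begin{itemize}
\item[(a)] No tractable rule is optimal throughout any of the three classes of Theorem~\ref{the:main}.
\item[(b)] For every tractable rule, there is an instance of class \textup{(c)} in which the optimal cost is zero and the rule has positive cost. Hence no tractable rule has a finite multiplicative guarantee on the cost.
\item[(c)] In none of the three classes can one construct in polynomial time a linear optimization problem whose optimal value always equals $V^*(\bs^0)$.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $\mathrm{P}\neq\mathrm{EXPTIME}$. Part (a) follows from the hardness of the action problem. Part (b) follows from the last paragraph of Section~\ref{s:proof}, which uses only that the policy has zero cost. Part (c) follows from the hardness of the value problem, since linear optimization takes polynomial time.
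\end{proof}

\begin{remark}
Part (c) implies that no fixed level of the hierarchy of relaxations in~\cite{bnm00} is exact for all classic bandits with two plays. Part (b) is consistent with the guarantees in~\cite{gms10,ww90,fmn26,hong26}, which concern special classes of projects or the error per project in a large population.
\end{remark}

\section{Some Extensions}
\label{s:ext}

\subsection{Approximation Schemes for Two Plays}

For a fixed discount factor, the gap between $V^*(\bs^0)$ and the threshold in Theorem~\ref{the:main} can be doubly exponentially small. The next result shows that the two-play problem is already hard at inverse polynomial accuracy when the discount factor is part of the input.

\begin{theorem}
\label{the:fptas}
Consider classic projects with two plays and rewards in $[0,1]$, with $\beta$ given in the input. Unless $\mathrm{P}=\mathrm{PSPACE}$, no algorithm computes $V^*(\bs^0)$ within relative error $\varepsilon$ in time polynomial in the input length, $1/\varepsilon$ and $1/(1-\beta)$.
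\end{theorem}

\begin{proof}
Let $\cL\in\mathrm{PSPACE}$. Build the two-play model from Lemmas~\ref{lma:row}(c) and~\ref{lma:chain}, with
\[
T^*\triangleq3(4d+1)T,\qquad p\triangleq\frac1{6T^*},\qquad \beta\triangleq1-\frac pn.
\]
If $\omega\in\cL$, then $V^*(\bs^0)=\overline V(\bs^0)$. Otherwise, every controller has $\tau\leqslant T^*$ with probability at least $1/2$. Since $\zeta^{T^*}\geqslant(1-p)^{3T^*}\geqslant1/2$, Proposition~\ref{pro:sim}(b) gives $V^*(\bs^0)\leqslant\overline V(\bs^0)-\delta/4$.

Now $1/b=1+1/(n\beta)$ and $\beta\geqslant1/2$, so $b^n\geqslant e^{-2}$ and $1-b\geqslant1/(n+1)$. Hence $1/\delta$ is bounded by a polynomial in $|\omega|$. So are $1/(1-\beta)$ and $V^*(\bs^0)\leqslant2/(1-\beta)$. A relative error $\varepsilon=\delta(1-\beta)/20$ gives an absolute error of at most $\delta/10$, which distinguishes the two cases.
\end{proof}

\subsection{The Long-Run Average Cost Criterion}

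For restless projects under the average criterion, the problem is hard even with a constant gap. We make no claim of indexability in this case.

\begin{theorem}
\label{the:avg}
For restless projects with one play and costs in $\{0,1\}$, deciding whether the optimal long-run average cost from a given state is zero is EXPTIME-complete. It remains hard under the promise that this cost is either zero or at least one.
\end{theorem}

\begin{proof}
Membership follows from the linear optimization formulation of multichain MDPs~\cite[Sec.~9.3]{put94}.

For hardness, modify the projects of Section~\ref{s:restless} so that a missed demand leads to an absorbing state costing $1$ per period under both gears. Use the row game of Lemma~\ref{lma:row}(a). If $\omega\in\cL$, some policy incurs no cost. Otherwise, Lemma~\ref{lma:restless}(b) shows that, under every policy, some project is absorbed almost surely. The expected cost in period $t$ then has lower limit at least one as $t\to\infty$.
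\end{proof}

\section{Discussion}
\label{s:disc}

We have shown that a second play, a second active gear, or restlessness is each enough to take the multi-armed bandit problem from polynomial time to EXPTIME-completeness. The PCL-indexability conditions solve each project separately at every resource price, but they do not reduce the worst-case complexity of scheduling several projects. An efficient exact extension of the Gittins theorem must therefore use further structure, such as the conditions in~\cite{whittle80,pt99}.

These are worst-case results. The classic instances are built from finely tuned ties, and they do not suggest that index policies perform poorly in applications. Two questions are not settled here. The first is whether classic bandits with multiple plays or multiple gears can be approximated within any fixed relative error in polynomial time, uniformly in the discount factor; Theorem~\ref{the:fptas} excludes only a fully polynomial scheme. The second is whether hardness persists when the number of states of each project is bounded by a constant.

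\begin{thebibliography}{99}
\small

\bibitem{bnm96} Bertsimas, D.; Ni\~no-Mora, J. Conservation laws, extended polymatroids and multiarmed bandit problems; a polyhedral approach to indexable systems. \emph{Math. Oper. Res.} \textbf{1996}, 21, 257--306.

\bibitem{bnm00} Bertsimas, D.; Ni\~no-Mora, J. Restless bandits, linear programming relaxations, and a primal-dual index heuristic. \emph{Oper. Res.} \textbf{2000}, 48, 80--90.

\bibitem{bs13} Brown, D.B.; Smith, J.E. Optimal sequential exploration: Bandits, clairvoyants, and wildcats. \emph{Oper. Res.} \textbf{2013}, 61, 644--665.

\bibitem{bcs74} Bruno, J.; Coffman, E.G., Jr.; Sethi, R. Scheduling independent tasks to reduce mean finishing time. \emph{Commun. ACM} \textbf{1974}, 17, 382--387.

\bibitem{cks81} Chandra, A.K.; Kozen, D.C.; Stockmeyer, L.J. Alternation. \emph{J. ACM} \textbf{1981}, 28, 114--133.

\bibitem{fll23} Fu, H.; Li, J.; Liu, D. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{Proc. 55th ACM Symposium on Theory of Computing}, 2023.

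\bibitem{fmn26} Fu, J.; Moran, B.; Ni\~no-Mora, J. Weakly-coupled multi-action restless bandits -- exponential convergence in probability. arXiv:2604.15683, 2026.

\bibitem{gi79} Gittins, J.C. Bandit processes and dynamic allocation indices. \emph{J. R. Stat. Soc. Ser. B} \textbf{1979}, 41, 148--177.

\bibitem{gijo74} Gittins, J.C.; Jones, D.M. A dynamic allocation index for the sequential design of experiments. In \emph{Progress in Statistics}; North-Holland, 1974; pp. 241--266.

\bibitem{gw00} Glazebrook, K.D.; Wilkinson, D.J. Index-based policies for discounted multi-armed bandits on parallel machines. \emph{Ann. Appl. Probab.} \textbf{2000}, 10, 877--896.

\bibitem{gms10} Guha, S.; Munagala, K.; Shi, P. Approximation algorithms for restless bandit problems. \emph{J. ACM} \textbf{2010}, 58, Article 3.

\bibitem{hs65} Hartmanis, J.; Stearns, R.E. On the computational complexity of algorithms. \emph{Trans. Amer. Math. Soc.} \textbf{1965}, 117, 285--306.

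\bibitem{hong26} Hong, Y.; Zhang, X.; Xie, Q.; Chen, Y.; Wang, W. Achieving an $O(1/N)$ optimality gap in average-reward weakly-coupled MDPs. arXiv:2609.38132, 2026.

\bibitem{littman97} Littman, M.L. Probabilistic propositional planning: Representations and complexity. In \emph{Proc. 14th National Conference on Artificial Intelligence}, 1997; pp. 748--754.

\bibitem{nm01} Ni\~no-Mora, J. Restless bandits, partial conservation laws and indexability. \emph{Adv. Appl. Probab.} \textbf{2001}, 33, 76--98.

\bibitem{nm22} Ni\~no-Mora, J. Multi-gear bandits, partial conservation laws, and indexability. \emph{Mathematics} \textbf{2022}, 10, 2497. arXiv:2601.13026.

\bibitem{nm23} Ni\~no-Mora, J. Markovian restless bandits and index policies: A review. \emph{Mathematics} \textbf{2023}, 11, 1639. arXiv:2601.13045.

\bibitem{pt99} Pandelis, D.G.; Teneketzis, D. On the optimality of the Gittins index rule for multi-armed bandits with multiple plays. \emph{Math. Methods Oper. Res.} \textbf{1999}, 50, 449--461.

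\bibitem{papTsik99} Papadimitriou, C.H.; Tsitsiklis, J.N. The complexity of optimal queuing network control. \emph{Math. Oper. Res.} \textbf{1999}, 24, 293--305.

\bibitem{put94} Puterman, M.L. \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}; Wiley, 1994.

\bibitem{shamir92} Shamir, A. IP = PSPACE. \emph{J. ACM} \textbf{1992}, 39, 869--877.

\bibitem{sc79} Stockmeyer, L.J.; Chandra, A.K. Provably difficult combinatorial games. \emph{SIAM J. Comput.} \textbf{1979}, 8, 151--174.

\bibitem{ww90} Weber, R.R.; Weiss, G. On an index policy for restless bandits. \emph{J. Appl. Probab.} \textbf{1990}, 27, 637--648.

\bibitem{whittle80} Whittle, P. Multi-armed bandits and the Gittins index. \emph{J. R. Stat. Soc. Ser. B} \textbf{1980}, 42, 143--149.

\bibitem{whit88} Whittle, P. Restless bandits: Activity allocation in a changing world. \emph{J. Appl. Probab.} \textbf{1988}, 25A, 287--298.

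\end{thebibliography}

\end{document}
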